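# A short proof that cycles with increasing excedances are counted by the Bell numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elizalde proved, by passing through two families of coloured Motzkin paths, that the Bell number $B_{n-1}$ counts the cyclic permutations of $\{1,\dots,n\}$ with increasing excedances. We give a self-contained proof that consists of two applications of the product rule. The same product counts cycles with prescribed excedances and set partitions with prescribed block minima and maxima. The proof gives an explicit bijection that takes the number of excedances to the number of blocks.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$. We view a permutation $\pi$ of $[n]$ as a set of arrows $i\to\pi(i)$, and call it *cyclic* if the arrows form a single cycle. An *excedance* is an arrow $a\to b$ with $a<b$. List the excedances as $a_1\to b_1,\dots,a_k\to b_k$ with $a_1<\dots<a_k$. They are *increasing* if also $b_1<\dots<b_k$. The Bell number $B_m$ is the number of set partitions of $[m]$, with $B_0=1$.

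**Theorem 1** (Elizalde [3, Theorem 4.3]). *For every $n\ge1$, exactly $B_{n-1}$ cyclic permutations of $[n]$ have increasing excedances.*

### Previous work

The only published proof I know of is Elizalde's. It is bijective and has four stages.

1. Permutations are encoded as coloured Motzkin paths, using cycle diagrams with five types of diagonal square. This is a form of the bijections of Foata–Zeilberger and Biane.
2. By tracking which open rays of a partial diagram are connected, one finds the colours that keep the excedances increasing and do not close a cycle too early.
3. A bijection with two cases maps the resulting paths of length $n$ to a second family of coloured paths, of length $n-1$.
4. A bijection quoted from Flajolet [4] maps the second family to set partitions.

Another derivation can be assembled from known results, although I have not seen it pointed out. Foata and Schützenberger [5, Chapter I, §7] give a bijection from the permutations of $[n-1]$ to the cyclic permutations of $[n]$. Under it, the weak excedances $a\to b$, meaning the arrows with $a\le b$, correspond to the excedances $a\to b+1$. Permutations with increasing weak excedances are in turn in bijection with set partitions [3, §4.4], [2]. This route is also indirect: the Foata–Schützenberger bijection is a composite of three maps and rests on their fundamental transformation, and a fourth map is needed to reach partitions.

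### What is new

We prove Theorem 1 by counting both sides directly, in the following sharper form.

**Theorem 2.** *Let $n\ge1$ and $k\ge0$. Let $a_1<\dots<a_k$ and $b_1<\dots<b_k$ be elements of $[n]$ with $a_j<b_j$ for all $j$. Put*
$$A=\{a_1,\dots,a_k\},\qquad h(i)=\#\{\,j: a_j<i<b_j\,\}.$$
*Then each of the following two sets has exactly $\prod_{i\in[n-1]\setminus A}h(i)$ elements:*

**(C)** *the cyclic permutations of $[n]$ whose excedances are exactly $a_1\to b_1,\dots,a_k\to b_k$;*

**(P)** *the partitions of $[n-1]$ whose set of block minima is $A$ and whose set of block maxima is $\{b_1-1,\dots,b_k-1\}$.*

In (P), the elements $a_j$ and $b_j-1$ need not lie in the same block.

The contribution is the proof. It uses no lattice paths, no auxiliary class of permutations and no quoted result. Two choices remove the work in Elizalde's argument.

- We build the permutation by inserting elements into one cycle. It is therefore cyclic at every step, and there is no connectivity to track.
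- We compare $b_j-1$, rather than $b_j$, with the block maxima. The two counts then agree factor by factor, so nothing like stage 3 is needed.

The two techniques we use are standard. Insertion codes that record excedances are due to Mantaci and Rakotondrajao [7] and Baril [1], who also applied them to cyclic permutations; see also [2, §3]. Building a partition from left to right by opening and closing blocks appears in [4] and [6]. We prove everything we need about both.

## 2. The proof

**Counting (C).** Start with the one-element cycle $(n)$ and insert $n-1,n-2,\dots,1$ in turn, placing each $i$ immediately before some element $c_i$ that is already present. Every cyclic permutation of $[n]$ arises from exactly one word
$$c_1c_2\cdots c_{n-1}\qquad\text{with } i<c_i\le n,$$
because deleting $1,2,\dots,n-1$ in turn recovers the choices.

Inserting $i$ replaces an arrow $x\to c_i$ by $x\to i\to c_i$. Since $i$ is the smallest element so far, $i\to c_i$ is an excedance and $x\to i$ is not. The arrow $i\to c_i$ survives to the end if and only if no later element is inserted immediately before $c_i$. Hence:

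> The excedances of the finished cycle are the arrows $i\to c_i$ with $c_i\notin\{c_1,\dots,c_{i-1}\}$.

So the cycle belongs to (C) if and only if $c_{a_j}=b_j$ for all $j$, and every other letter $c_i$ repeats some $b_j$ with $a_j<i$. As we also need $c_i>i$, there are $h(i)$ choices for each $c_i$ with $i\notin A$. These choices are independent, which gives the product.

**Counting (P).** Place $1,2,\dots,n-1$ in turn. An element of $A$ opens a new block, and any other element joins an open block. A block is closed as soon as it contains one of the numbers $b_j-1$. At the end $k$ blocks have been opened and $k$ have been closed, so this procedure yields exactly the partitions in (P), each once. Just before $i$ is placed, the number of open blocks is
$$\#\{j:a_j<i\}-\#\{j:b_j\le i\}=h(i).$$
So each $i\notin A$ again has $h(i)$ choices, whatever the earlier choices were. This proves Theorem 2. ∎

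**Proof of Theorem 1.** By definition, each cyclic permutation with increasing excedances lies in exactly one set (C). Each partition of $[n-1]$ lies in exactly one set (P): list its block minima as $a_1<\dots<a_k$ and its block maxima as $b_1-1<\dots<b_k-1$. The condition $a_j<b_j$ holds because the $j$ blocks with the smallest maxima have $j$ distinct minima, all less than $b_j$. Now sum Theorem 2 over all choices of $k$, $(a_j)$ and $(b_j)$. ∎

## 3. The bijection and a refinement

The proof is now complete. Matching the choices in the two counts makes it bijective.

Let $\pi$ be cyclic with increasing excedances $a_j\to b_j$. Its letter $c_i$ is the successor of $i$ after $1,\dots,i-1$ have been deleted. In other words, $c_i$ is the first term of $\pi(i),\pi^2(i),\dots$ that exceeds $i$. Build a partition as in the count of (P), ordering the open blocks by their minima and using the following rule for $i\notin A$:

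> If $c_i$ is the $r$-th smallest element of $\{b_j: a_j<i<b_j\}$, put $i$ in the $r$-th open block.

Both lists have length $h(i)$, so the rule can be read backwards. A partition determines the $a_j$, the $b_j$ and the ranks $r$. These determine the word $c_1\cdots c_{n-1}$, and hence $\pi$.

**Example.** The cycle
$$\pi=(10,7,4,3,8,5,9,1,2,6,11),$$
which is the example used in [3], has excedances $1\to2$, $2\to6$, $3\to8$, $5\to9$ and $6\to11$. The block minima are therefore $1,2,3,5,6$, and the block maxima are $1,5,7,8,10$. The elements outside $A$ are placed as follows.

| $i$ | available $b_j$ | $c_i$ | $r$ | open blocks | block joined |
|---|---|---|---|---|---|
| 4 | 6, 8 | 8 | 2 | $\{2\},\{3\}$ | $\{3\}$ |
| 7 | 8, 9, 11 | 8 | 1 | $\{2\},\{3,4\},\{6\}$ | $\{2\}$ |
| 8 | 9, 11 | 9 | 1 | $\{3,4\},\{6\}$ | $\{3,4\}$ |
| 9 | 11 | 11 | 1 | $\{6\}$ | $\{6\}$ |
| 10 | 11 | 11 | 1 | $\{6,9\}$ | $\{6,9\}$ |

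The resulting partition is $\{1\},\{2,7\},\{3,4,8\},\{5\},\{6,9,10\}$.

The bijection sends the excedance positions $a_j$ to the block minima, which gives the following refinement of Theorem 1.

**Corollary 3.** *Among the cyclic permutations of $[n]$ with increasing excedances:*

1. *the number with exactly $k$ excedances is the Stirling number of the second kind $S(n-1,k)$;*
2. *the number whose set of excedance positions is a given set $A\subseteq[n-1]$ is $\prod_{i\in[n-1]\setminus A}|A\cap[i]|$.*

*Proof.* The permutations in (1) correspond to the partitions of $[n-1]$ with $k$ blocks. Those in (2) correspond to the partitions whose set of block minima is $A$. Such a partition is specified by choosing, for each $i\in[n-1]\setminus A$, the minimum of its block from $A\cap[i]$. ∎

Our bijection differs from that of [3], which does not take the number of excedances to the number of blocks. For instance, that bijection sends the cycle $(1,3,2)$, which has one excedance, to the partition $\{1\},\{2\}$.
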